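# Light bending by a slowly rotating source in quadratic theories of gravity: the second order in Newton's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the deflection of light by a spinning point mass at orders $G^2M^2$ and $G^2MJ$ in gravity theories with three analytic form factors, for any orientation of the ray. The calculation is not an expansion in the higher-derivative couplings. For polynomial form factors the result reduces to single integrals of Bessel functions with piecewise rational weights, which we give explicitly for fourth-derivative gravity. In the polynomial class, the deflection has a power-law deviation from the Kerr value if and only if the Riemann form factor is not constant, and the term linear in the spin never has one. The propagator therefore does not determine the bending of light beyond first order.

## 1. Introduction

General relativity (GR) is not perturbatively renormalizable, and a standard remedy is to add terms quadratic in the curvature. Four derivatives give a renormalizable theory with a ghost [1]. More derivatives give super-renormalizable models [2], and suitable nonlocal form factors avoid extra poles [3]. These theories have actions of the form

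$$
\mathcal S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\Big\{R+\tfrac12\big[R\mathcal F_1(\Box)R+R_{\mu\nu}\mathcal F_2(\Box)R^{\mu\nu}+R_{\mu\nu\rho\sigma}\mathcal F_3(\Box)R^{\mu\nu\rho\sigma}\big]\Big\}. \tag{1}
$$

Light bending in these models is well understood at first order in $G$. Static lenses were treated in [4], and Buoninfante and Giacchini [5] included slow rotation for general form factors. At that order $\mathcal F_3$ can be absorbed into $\mathcal F_{1,2}$, and only the spin-2 part of the propagator matters.

Second-order results exist for particular models with non-rotating sources:

- Zhu and Li [6] obtained the second-order field of a point mass and its post-Newtonian parameters in fourth-derivative gravity.
- Kumaran and Lopes [7] found the second-order deflection in $R+R^2$ gravity (see also [8]).
- Feng, Yang and Zhang [9] studied the $G^2$ metric for an exponential form factor, and its contribution to the deflection along the unperturbed ray.

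A separate line of work treats higher-curvature terms perturbatively in their couplings, with and without spin [10, 11]. It does not describe impact parameters comparable with the new length scales.

In this paper we obtain the complete $G^2M^2$ and $G^2MJ$ deflection for the action (1), with three independent form factors. To our knowledge, neither the general static term nor the spin term at finite range has been given before.

Section 2 derives the second-order metric, and Section 3 the deflection. Section 4 applies the result to several theories, and Section 5 contains our conclusions. We use the signature $(-,+,+,+)$ and $c=1$. The form factors are entire functions, and terms of order $J^2$ and $G^3$ are dropped throughout.

## 2. Quadratic theories of gravity at second order

We solve the field equations by iterating the cubic vertex, as Duff did for GR [12]. The symmetry of the source makes it possible to write this vertex for arbitrary form factors.

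### 2.1 Reduced action

Let $S_{\mu\nu}$ be the traceless Ricci tensor and $C$ the Weyl tensor. The square bracket in (1) equals $RF_RR+SF_SS+CF_CC$, where

$$
F_R=\mathcal F_1+\tfrac14\mathcal F_2+\tfrac16\mathcal F_3,\qquad F_S=\mathcal F_2+2\mathcal F_3,\qquad F_C=\mathcal F_3 .
$$

The spin-2 and spin-0 parts of the propagator are governed by

$$
f_2(z)=1+\tfrac12z(F_S+2F_C),\qquad f_0(z)=1-z\big(3F_R+\tfrac14F_S\big).
$$

We assume that these have no zeros for $z\le0$. Our $f_0$ is normalized to $f_0(0)=1$.

To first order in the angular momentum $J\hat J$, the metric is

$$
ds^2=-e^{2\Phi(r)}dt^2+e^{-2\Psi(r)}|d\vec x-\vec A\,dt|^2,\qquad \vec A=\omega(r)\,\hat J\times\vec x,\qquad \omega=a'(r)/r. \tag{2}
$$

The source is a pole-dipole particle at the origin, with Lagrangian $-Me^{\Phi(0)}-J\omega(0)$.

No equation is lost by inserting (2) in the action. Varying $\Phi$, $\Psi$ and $a$ gives the $00$ equation, the spatial trace and the $0i$ equations. At each order the remainder is a traceless, spherically symmetric spatial tensor, which is transverse by the Bianchi identity. In Fourier space it is proportional to $q_iq_j-q^2\delta_{ij}/3$, so it vanishes.

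Following [13], we separate spin-2 and spin-0 potentials $u$ and $\sigma$:

$$
\Phi=\sigma+2u,\quad \Psi=u-\sigma,\qquad \chi=3u,\quad w=2\sigma+u,\quad y=4u-\sigma,\quad v=5u-2\sigma .
$$

Here $\chi=\Phi+\Psi$ is the potential $\chi_2$ of [5]. We use the frame $e^0=e^\Phi dt$, $e^i=e^{-\Psi}(dx^i-A^idt)$. With $E$ and $B$ the electric and magnetic parts of $C$,

$$
S^2=\tfrac43S_{00}^2-2S_{0i}S_{0i}+S_{\langle ij\rangle}S_{\langle ij\rangle},\qquad C^2=8(E_{ij}E_{ij}-B_{ij}B_{ij}).
$$

Angle brackets on indices denote the traceless part. For each curvature component $X$ we define $Y=(-g)^{1/4}X$.

For $\vec A=0$, with subscripts on the potentials denoting derivatives,

$$
\begin{aligned}
R_{0i0j}&=e^{2\Psi}\big[\Phi_{ij}+\Phi_i\Phi_j+2\Psi_{(i}\Phi_{j)}-\delta_{ij}\nabla\Phi\cdot\nabla\Psi\big],\\
{}^3R_{ij}&=e^{2\Psi}\big[\Psi_{ij}+\Psi_i\Psi_j+\delta_{ij}(\Delta\Psi-|\nabla\Psi|^2)\big].
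\end{aligned}
$$

Also $R_{ij}={}^3R_{ij}-R_{0i0j}$, and $2E_{ij}$ is the traceless part of ${}^3R_{ij}+R_{0i0j}$. The static form-factor terms thus split into four channels. In each of them $Y$ is the trace (scalar type) or the traceless part (tensor type) of

$$
e^{\chi/2}\big[\partial_i\partial_jP+Q(\partial_i,\partial_j)\big].
$$

| $X$ | type | form factor $F$ | $P$ | $Q$ |
|---|---|---|---|---|
| $-R/6$ | scalar | $36F_R$ | $\sigma$ | $\sigma\sigma+\sigma u+uu$ |
| $2S_{00}$ | scalar | $F_S/3$ | $y$ | $\sigma\sigma+7\sigma u+uu$ |
| $-S_{\langle ij\rangle}$ | tensor | $F_S$ | $w$ | $-2\sigma\sigma+4\sigma u+7uu$ |
| $2E_{ij}$ | tensor | $2F_C$ | $\chi$ | $\chi\chi$ |

In $Q(\partial_i,\partial_j)$, for example, $\sigma u$ stands for $\partial_{(i}\sigma\,\partial_{j)}u$.

Rotation enters through the traceless extrinsic curvature $K_{ij}=e^{-\Phi}s_{ij}$, where $s_{ij}=\partial_{(i}A_{j)}$. The Codazzi equations give $S_{0i}=\operatorname{div}K$ and $B=\operatorname{curl}K$, with the convention $C_{0ijk}=-\epsilon_{jkl}B_{il}$. Hence

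$$
Y[S_{0i}]=e^{-\chi/2}(\partial_j-v_j)s_{ij},\qquad Y[B_{ij}]=e^{-\chi/2}\epsilon_{kl(i}(\partial_k-\chi_k)s_{j)l}. \tag{3}
$$

At order $A^2$, the Gauss and Ricci equations add $-\mathcal L_As+ss$ to $R_{0i0j}$ and $\mathcal L_As-2ss$ to $R_{ij}$. These terms multiply spherically symmetric tensors, so only their traces and radial components $nn$ are needed. With $s^2=s_{ij}s_{ij}$, one has $(\mathcal L_As)_{nn}=\operatorname{tr}\mathcal L_As=2s^2$ and $(ss)_{nn}=s^2/2$. Therefore

$$
\delta R=s^2,\qquad \delta S_{00}=-\tfrac34s^2,\qquad \delta S_{\langle nn\rangle}=s^2,\qquad \delta E_{nn}=-\tfrac23s^2. \tag{4}
$$

Finally, up to a divergence,

$$
\sqrt{-g}\,R=6e^{w}\big(|\nabla\sigma|^2-|\nabla u|^2\big)+e^{-v}s^2. \tag{5}
$$

The quadratic part of $16\pi G$ times the Lagrangian density is $6u\Delta f_2u-6\sigma\Delta f_0\sigma+\frac13a\Delta^2f_2a$. It gives the known linear solution

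$$
u^{(1)}=-\tfrac23GM\mathcal G_2,\quad \sigma^{(1)}=\tfrac13GM\mathcal G_0,\quad a^{(1)}=-2GJ\mathcal G_2,\qquad \Delta f_s(\Delta)\mathcal G_s=-4\pi\delta^{(3)}. \tag{6}
$$

### 2.2 Cubic vertices

By a vertex we mean the third variation of $16\pi G\,\mathcal S$ on three plane waves. Their gradients $D_a=i\vec k_a$ sum to zero. Set

$$
z_a=D_a^2,\qquad d_{ab}=D_a\cdot D_b,\qquad \Lambda=d_{12}^2-z_1z_2 .
$$

Then $2d_{12}=z_3-z_1-z_2$ and $d_{12}d_{13}=z_1d_{23}-\Lambda$, and $\Lambda$ is symmetric in the three legs. From now on a numerical subscript on a field denotes its amplitude on that leg. The symbol $Q_{ab}$ is the symmetric bilinear form of $Q$.

Since $\delta\Box^n=\sum_j\Box^j(\delta\Box)\Box^{n-1-j}$, a term $\frac12\sqrt{-g}\,XF(\Box)X$ contributes

$$
\sum_{\rm cyc}\Big\{F(z_1)\,Y_1\cdot Y_{23}+F[z_1,z_2]\,\langle1|\delta_3\Box|2\rangle\Big\},\qquad F[z_1,z_2]=\frac{F(z_1)-F(z_2)}{z_1-z_2}. \tag{7}
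$$

Here $Y_{23}$ is the second variation of $Y$. The matrix element is the variation of $-\sqrt{-g}\,\nabla X_1\cdot\nabla X_2$ at fixed $Y_1$ and $Y_2$.

The time component of $\nabla X$ is of second order in the fields, so its square does not contribute. For a static leg 3, the spatial connection is $\omega_{kij}=\delta_{kj}\Psi_i-\delta_{ki}\Psi_j$. For a component with $n=0,1,2$ spatial indices this gives

$$
\langle1|\delta_3\Box|2\rangle=U_3\,Y_1\cdot Y_2+2n\Psi_3\big[(Y_1D_2)\cdot(Y_2D_1)-(Y_1D_1)\cdot(Y_2D_2)\big], \tag{8}
$$

where $U_3=\Psi_3(z_1+z_2)-\frac12w_3z_3$.

**Three static legs.** For $T_a=D_aD_a-z_a/3$ one finds

$$
T_1\cdot T_2=\tfrac23z_1z_2+\Lambda,\qquad D_2T_1D_3=\tfrac23z_1d_{23}-\Lambda .
$$

The square bracket in (8) equals $d_{12}\Lambda$ when $Y_a=T_a$. Equations (5), (7) and (8) then give

$$
V=\sum_{\rm cyc}\Big\{12w_3(\sigma_1\sigma_2-u_1u_2)d_{12}+\sum_{\rm scalar}I+\sum_{\rm tensor}\big(\tfrac23I+\Lambda I'\big)\Big\}, \tag{9}
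$$

where the inner sums run over the rows of the table, and

$$
\begin{aligned}
I&=F(z_1)z_1P_1\big[\tfrac12(\chi_2z_3P_3+\chi_3z_2P_2)+2Q_{23}d_{23}\big]+F[z_1,z_2]z_1z_2P_1P_2U_3,\\
I'&=F(z_1)P_1\big[\tfrac12(\chi_2P_3+\chi_3P_2)-2Q_{23}\big]+F[z_1,z_2]P_1P_2(U_3+4\Psi_3d_{12}).
\end{aligned}
$$

**Two rotating legs and one static leg.** Let legs 1 and 2 carry $a$ with unit amplitude. Then $A_a=\hat J\times D_a$, the linearized $S_{0i}$ is $z_aA_a/2$, and $B_a$ is the symmetric part of $\frac12D_a\otimes(z_a\hat J-D_a\,\hat J\cdot D_a)$.

The connection $K_{ij}$ also mixes the static curvature of leg 3 into the rotating components. With $t=s_2(2D_3+D_2)$,

$$
(\delta_2\Box S)_{0i}=-t_j(S_{ij}+\delta_{ij}S_{00}),\qquad (\delta_2\Box B)_{il}=2\epsilon_{jk(l}t_jE_{i)k}. \tag{10}
$$

On leg 3, $S_{ij}+\delta_{ij}S_{00}=\chi_3z_3\delta_{ij}-w_3D_{3i}D_{3j}$ and $E=\chi_3T_3/2$.

For radial profiles the action does not depend on the direction $\hat J$, so we may average over it. Write $d=d_{12}$, $p=z_1z_2$ and $\tau=d^2-p/3$. The contractions needed are

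$$
\begin{gathered}
A_1\cdot A_2=\tfrac23d,\qquad (A_1\cdot D_2)(A_2\cdot D_1)=\tfrac13\Lambda,\qquad s_1\cdot s_2=\tfrac12\tau,\qquad A_1s_2D_3=\tfrac13z_2d_{13}-\tfrac12\Lambda,\\
A_1\cdot t=-\tfrac13z_2(2z_1+d)-\Lambda,\qquad (A_1\cdot D_3)(t\cdot D_3)=-\tfrac16\Lambda(3z_2+4d),\\
B_1\cdot B_2=\tfrac1{12}d^3,\qquad B_1\cdot(D_3\times s_2)=-\tfrac1{12}d^3-\tfrac18z_1\tau,\\
(B_1D_2)\cdot(B_2D_1)-(B_1D_1)\cdot(B_2D_2)=\tfrac1{48}\Lambda(p+4d^2),\qquad (B_1D_3)\cdot(t\times D_3)=\tfrac1{12}\Xi,
\end{gathered}
$$

where

$$
\Xi=(z_2+2d)\big[z_1z_3d-\tfrac12\Lambda(z_1-2d)\big]+z_1\Lambda(z_1+d).
$$

For the tensor terms of (4), note that $T$ acts on a radial function $P$ as $(P''-P'/r)\,n_{\langle i}n_{j\rangle}$. Contracting $T_3$ with a traceless tensor whose $nn$ component is $2s_1\cdot s_2$ therefore gives

$$
\rho=3\operatorname{tr}(T_1T_2T_3)=z_3\tau-d\Lambda .
$$

Inserting (3), (4), (8) and (10) in (7), and adding the contribution of (5), we obtain

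$$
\begin{aligned}
W={}&-v_3\tau-6F_R(z_3)z_3\sigma_3\tau-F_S(z_3)\big(\tfrac12z_3y_3\tau+w_3\rho\big)-8F_C(z_3)u_3\rho\\
&-\tfrac13F_S[z_1,z_2]\,p\,(dU_3+\Psi_3\Lambda)-\tfrac23F_C[z_1,z_2]\big(d^3U_3+\Psi_3\Lambda(p+4d^2)\big)\\
&+\Big\{F_S(z_1)\big[\tfrac12u_3pd-v_3\big(\tfrac12z_1\tau+\tfrac13pd\big)\big]-F_C(z_1)u_3(d^3+3z_1\tau)\\
&\quad+F_S[z_1,z_3]\,z_1\big[\tfrac16w_3\Lambda(3z_2+4d)-u_3z_3\big(z_2(2z_1+d)+3\Lambda\big)\big]\\
&\quad-2F_C[z_1,z_3]\,u_3\Xi+(1\leftrightarrow2)\Big\}.
\end{aligned} \tag{11}
$$

Two identities test these expressions. For the Gauss–Bonnet choice $(F_R,F_S,F_C)=(\frac16,-2,1)$, the form-factor parts of $V$ and $W$ vanish identically. If this choice is multiplied by $z$, the action must become cubic in the curvature. The form-factor part of $V$ then equals the vertex of

$$
-\tfrac13RS^2-2S^3+\tfrac14RC^2+C_{\mu\nu\rho\sigma}S^{\mu\rho}S^{\nu\sigma}-\tfrac32C^3, \tag{12}
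$$

where $S^3$ and $C^3$ are the traces of the matrix cubes. The form-factor part of $W$ equals the rotating vertex of the same expression, with no coefficient left to adjust.

### 2.3 Second-order potentials

Let $z=-q^2$ and define

$$
L(z)=\int\frac{d^3k}{(2\pi)^3}\,V,\qquad L_J(z)=\int\frac{d^3k}{(2\pi)^3}\,W. \tag{13}
$$

In both integrals, two legs carry the Fourier transforms of (6), with momenta $\vec k$ and $\vec q-\vec k$. The remaining leg is the variation. In $L$ it is leg 3, with $(u_3,\sigma_3)=(1,0)$ and $z_3=z$. In $L_J$ it is leg 2, with $z_2=z$.

The second-order equations are

$$
12zf_2\,\tilde u^{(2)}+\tfrac12L=\text{const},\qquad \tfrac23z^2f_2\,\tilde a^{(2)}+L_J=0 .
$$

The constant comes from the factor $e^{\Phi(0)}$ in the source, and only shifts the mass. We take $M$ to be the asymptotic mass, so that $\chi\sim-2GM/r$. This is also the Keplerian mass at infinity, because the conserved effective stress has zero volume integral. Thus

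$$
\boxed{\ \tilde\chi^{(2)}=-\frac{L(z)-L(0)}{8zf_2(z)},\qquad \tilde a^{(2)}=-\frac{3L_J(z)}{2z^2f_2(z)}\ } \tag{14}
$$

The angular momentum is not shifted. Every term of (11) is $O(q^2)$ as $k_2=q\to0$. The part of exactly this order vanishes under the angular average $d^2\to p/3$. Hence $L_J=o(z)$.

## 3. Light bending at second order

The photon Hamiltonian for (2) is $e^\chi|\vec p\,|+\omega\,\vec L\cdot\hat J$. For unit energy, $b=|\vec L|$ is the impact parameter, and both $b$ and $\ell=\vec L\cdot\hat J$ are conserved. The radial momentum satisfies

$$
p_r^2=e^{2\nu}-b^2/r^2,\qquad \nu=-\chi-\ell\omega .
$$

Let $\Theta(b,\ell)$ be the radial action $2\int p_r\,dr$ minus its flat value. The functions $b$ and $\ell$ generate commuting rotations. The outgoing direction is therefore obtained by rotating the incoming one through $-\partial_b\Theta$ about the incoming $\vec L$, and then through $-\partial_\ell\Theta$ about $\hat J$.

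For a radial function $F$, define

$$
\langle F\rangle(b)=\int_0^\infty F\big(\sqrt{b^2+l^2}\big)\,dl=\frac1{4\pi}\int_0^\infty qJ_0(qb)\tilde F(q)\,dq ,
$$

dropping constants independent of $b$. We use the classical substitution $\bar r=re^\nu$, which is monotonic in a weak field. Then $2\int p_r\,dr=2\int\sqrt{\bar r^2-b^2}\,(d\ln\bar r-d\nu)$.

An integration by parts gives $\Theta=2\langle\nu\rangle$, with $\nu$ regarded as a function of $\bar r$. Since $r=\bar r(1-\nu+\dots)$, in terms of the original function $\nu(r)$ this is

$$
\Theta=2\langle\nu\rangle-\langle r(\nu^2)'\rangle+O(G^3).
$$

We now use $\langle F'/r\rangle=\langle F\rangle'/b$ and $\langle rF'\rangle=(b\partial_b-1)\langle F\rangle$, together with $a^{(1)}=(J/M)\chi^{(1)}$. Setting $H(b)=\langle(\chi^{(1)})^2\rangle$, we find

$$
\boxed{\ \Theta=-2\langle\chi\rangle+H-bH'+\frac\ell b\Big[-2\langle a\rangle'+\frac JM(2H'-bH'')\Big]\ } \tag{15}
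$$

Here $\chi$ and $a$ are the sums of (6) and (14). For an equatorial ray, $\ell=\varepsilon b$ with $\varepsilon=+1$ for prograde and $\varepsilon=-1$ for retrograde motion. The deflection angle is then

$$
\alpha=2\langle\chi\rangle'+bH''+\varepsilon\Big[2\langle a\rangle''-\frac JM(H''-bH''')\Big]. \tag{16}
$$

Equations (9), (11), (14) and (15) are our general result. They hold whenever the integrals converge, which we verify below for the polynomial and exponential models.

## 4. Application to several gravitational theories

We begin with GR. For $r>0$ the source legs have zero Laplacian. With the amplitudes $(u,\sigma)=(-\frac23,\frac13)$, the vertices are $V=-2z$ and $W=z^2$. Hence

$$
\chi^{(2)}=\frac{G^2M^2}{4r^2},\qquad a^{(2)}=\frac{3G^2MJ}{r^2},\qquad H=\frac{2\pi G^2M^2}{b}.
$$

Equation (16) reproduces the known result [14],

$$
\alpha_{\rm GR}=\frac{4GM}b+\frac{15\pi G^2M^2}{4b^2}-\varepsilon\Big(\frac{4GJ}{b^2}+\frac{10\pi G^2MJ}{b^3}\Big).
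$$

### 4.1 $R\mathcal F(\Box)R$ gravity

Here $F_S=F_C=0$, so $f_2=1$. With $h(z)=zf_0(z)$, the vertices become

$$
\begin{aligned}
V={}&6(z_1+z_2+z)u_1u_2-24\big[f_0(z_1)\sigma_1u_2d_{23}+(1\leftrightarrow2)\big]\\
&+12\sigma_1\sigma_2\big[\tfrac12h(z_1)+\tfrac12h(z_2)-(z_1+z_2-\tfrac12z)\,h[z_1,z_2]\big],\\
W={}&-\big(5u_3-2f_0(z_3)\sigma_3\big)\tau .
\end{aligned} \tag{17}
$$

The combination $f_0\sigma^{(1)}$ is the same as in GR. Thus *the $G^2MJ$ deflection has its GR value for every $\mathcal F_1$*, and only the second line of $V$ changes.

Since $\tilde\sigma^{(1)}\propto1/h$, that line is linear in the scalar propagator $1/h$. Suppose that $1/h=\sum_ic_i/(z-m_i^2)$, including the pole $m=0$ with $c=1$. Write $\mathcal Y_m=e^{-mr}/r$. For $r>0$ the second line is then

$$
\tfrac43G^2M^2\sum_ic_i\big(\tfrac12\Delta-2m_i^2\big)\mathcal Y_{m_i}^2 ,
$$

with no cross terms between different poles. We solve $\Delta\chi^{(2)}=-L/8$ for $r>0$ at fixed asymptotic mass, using

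$$
\mathcal Y_m\mathcal Y_{m'}=\int_{m+m'}^\infty\mathcal Y_\mu\,d\mu,\qquad \langle\mathcal Y_\mu\rangle=K_0(\mu b). \tag{18}
$$

The result is

$$
\alpha=\alpha_{\rm GR}+\frac{G^2M^2}6\sum_{m_i\ne0}c_i\int_{2m_i}^\infty\Big(\mu-\frac{4m_i^2}\mu\Big)K_1(\mu b)\,d\mu. \tag{19}
$$

For $R+R^2$ gravity there is one term, with $c=-1$ and mass $m_0$. The correction tends to $-\pi G^2M^2/(12b^2)$ for $m_0b\to0$. For large $m_0b$ it is

$$
-\frac{\sqrt\pi\,G^2M^2}{6\,m_0^{1/2}b^{5/2}}\,e^{-2m_0b}\Big(1-\frac{13}{16m_0b}+\dots\Big).
$$

Both limits, including the subleading coefficient, agree with [7].

### 4.2 General polynomial-derivative gravity

Let $f_0$ and $f_2$ have degree $N\ge1$, and let each $\mathcal F_i$ have degree at most $N-1$. For simple roots,

$$
\frac1{zf_s(z)}=\sum_i\frac{c_i}{z-m_i^2},\qquad \mathcal G_s=\sum_ic_i\mathcal Y_{m_i},
$$

with a separate set of poles for each spin. Each set includes the massless pole.

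Assign the amplitudes $(u,\sigma)=(-\frac23c_i,0)$ and $a=-2c_i$ to a spin-2 pole. Assign $(u,\sigma)=(0,\frac13c_i)$ to a spin-0 pole. Define

$$
\begin{aligned}
\varrho(\mu)&=-\frac1{8\mu^2}\sum_{i,j}\theta(\mu-m_i-m_j)\,V\big|_{z_1=m_i^2,\ z_2=m_j^2,\ z_3=\mu^2},\\
\varrho_J(\mu)&=-\frac3{2\mu^4}\sum_{i,j}\theta(\mu-m_i-m_j)\,a_iW\big|_{z_1=m_i^2,\ z_3=m_j^2,\ z_2=\mu^2}.
\end{aligned} \tag{20}
$$

The sums run over ordered pairs, and in $\varrho_J$ the index $i$ runs over spin-2 poles only. We shall show that

$$
\boxed{\ \langle\chi^{(2)}\rangle=G^2M^2\int_0^\infty\varrho\,\mathcal K\,d\mu,\qquad \langle a^{(2)}\rangle=G^2MJ\int_0^\infty\varrho_J\,\mathcal K\,d\mu\ } \tag{21}
$$

and that $H$ has a similar form. With sums over spin-2 poles,

$$
\mathcal K=\sum_{m_i\neq0}c_im_i^2\,\frac{K_0(\mu b)-K_0(m_ib)}{\mu^2-m_i^2},\qquad H=4G^2M^2\sum_{i,j}c_ic_j\int_{m_i+m_j}^\infty K_0(\mu b)\,d\mu .
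$$

For complex masses, with $\operatorname{Re}m_i>0$, each integral runs in the right half-plane from $m_i+m_j$ to a common real point, and then along the real axis. Repeated roots follow by continuity of (13) in the couplings.

**Derivation.** The formula for $H$ follows directly from (18). For (21) we first bound the weights. At small $\mu$ only the massless poles contribute. Setting the source-leg $z_a$ to zero and $(u,\sigma)=(-\frac23,\frac13)$ in (9) and (11) gives

$$
V=-2zf_2(z)+3z^2\big[2\mathcal F_3(z)-2\mathcal F_3(0)+z\mathcal F_3'(0)\big],\qquad W=z^2f_2(z). \tag{22}
$$

Both weights are therefore bounded at $\mu=0$.

The vertices $V$ and $W$ have total degrees at most $N+1$ and $N+2$ in the $z_a$. For each spin, $\sum_ic_im_i^{2j}=0$ when $0\le j<N$. Above all thresholds, only monomials of degree at least $N$ in each source leg survive. Hence both weights are $O(\mu^{-2})$ at infinity, and they are integrable.

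For $r>0$, the Laplacian acts on $\mathcal Y_m$ as multiplication by $m^2$. By (18), the equalities

$$
L(z)-L(0)=-32\pi G^2M^2z\int_0^\infty\frac{\varrho\,d\mu}{\mu^2-z},\qquad L_J(z)=-\frac{8\pi}3G^2MJz^2\int_0^\infty\frac{\varrho_J\,d\mu}{\mu^2-z} \tag{23}
$$

then hold up to terms supported at $r=0$, that is, up to polynomials in $z$.

To exclude these polynomials, let $k\le k'$ be the magnitudes of the two source momenta, so that $k'\ge q/2$. We have

$$
|V|\le C(1+k'^2)^{N+1},\qquad |W|\le Cq^2(1+k'^2)^{N+1}
$$

for unit amplitudes. Each source leg of momentum $k$ supplies a factor bounded by $C/[k^2(1+k^2)^N]$. The integrals (13) thus converge absolutely, with $L=O(1)$ and $L_J=O(z)$ at large $q$.

The right-hand sides of (23) obey the same bounds. The first polynomial is therefore bounded and vanishes at $z=0$. The second is at most linear and is $o(z)$ at $z=0$. Both are zero. Inserting (23) in (14), and expanding $1/[(\mu^2-z)f_2(z)]$ in partial fractions, gives (21). $\square$

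**Large distances.** Up to terms exponentially small in $b$, the function $H$ has its GR value. To the same accuracy, only small $\mu$ contributes to (21), and there $\mathcal K=K_0(\mu b)/f_2(\mu^2)$. By (22),

$$
\frac{\varrho}{f_2}=\frac14-\frac38\,\mathcal T(\mu^2),\qquad \frac{\varrho_J}{f_2}=3,
$$

where

$$
\mathcal T(z)=\frac{z\big[2\mathcal F_3(z)-2\mathcal F_3(0)+z\mathcal F_3'(0)\big]}{f_2(z)}=\sum_{n\ge2}\mathcal T_nz^n .
$$

The constants $\frac14$ and $3$ reproduce GR. Using $\int_0^\infty\mu^{2n}K_0(\mu b)\,d\mu=\frac\pi2[(2n-1)!!]^2b^{-2n-1}$, we obtain the full asymptotic series

$$
\alpha-\alpha_{\rm GR}\sim\frac{3\pi G^2M^2}8\sum_{n\ge2}\frac{(2n+1)[(2n-1)!!]^2\,\mathcal T_n}{b^{2n+2}}=\frac{405\pi G^2M^2\mathcal F_3'(0)}{8b^6}+\dots \tag{24}
$$

The function $\mathcal T$ vanishes identically only for constant $\mathcal F_3$. So at this order *a power-law deviation from GR is present if and only if $\mathcal F_3$ is not constant, and the deviation of the $G^2MJ$ term is always exponentially small*.

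The leading term of (24) corresponds to the $C^3$ term in (12), a type of interaction studied in [10]. The absence of a tail for constant form factors is consistent with [11].

### 4.3 Fourth-derivative gravity

By the Gauss–Bonnet identity we may take $F_S=0$, $F_C=-1/m_2^2$ and $F_R=1/(3m_0^2)$. The Weyl term adds to (17) the vertices

$$
\begin{aligned}
\delta V&=-\frac{18u_1u_2}{m_2^2}\Big[3(z_1z_2+z_1z+z_2z)-\tfrac14(z_1+z_2+z)^2\Big],\\
\delta W&=\frac{u_3}{m_2^2}\Big[11(z_1+z_2)\tau+10d^3+\tfrac83pd\Big].
\end{aligned}
$$

Each spin has one massive pole, with $c=-1$. With $x=\mu^2/m_2^2$, the thresholds contribute to (20) as follows.

| threshold | contribution to $\varrho$ | contribution to $\varrho_J$ |
|---|---|---|
| $0$ | $\frac14(1-x)$ | $3(1-x)$ |
| $m_2$ | $\frac x2-5+\frac1{2x}$ | $6x-10$ |
| $2m_2$ | $-\frac x4+\frac{14}3+\frac4{3x}$ | $-3x+7+\frac4x$ |
| $2m_0$ | $\frac1{12}\big(1-\frac{4m_0^2}{\mu^2}\big)$ | $0$ |

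The weight at a given $\mu$ is the sum of the rows whose threshold lies below $\mu$. Each full column sums to a multiple of $\mu^{-2}$, as Section 4.2 requires. The remaining ingredients are

$$
\mathcal K=\frac{K_0(m_2b)-K_0(\mu b)}{x-1},\qquad H=4G^2M^2\Big(\int_0^{m_2}-\int_{m_2}^{2m_2}\Big)K_0(\mu b)\,d\mu .
$$

Together with (15) and (21), these give the second-order deflection for all values of $m_0b$ and $m_2b$. Three consequences follow.

First, the $G^2MJ$ term does not depend on $m_0$.

Second, both weights jump by $-4$ at $\mu=m_2$. At large $b$ this jump contributes $-2m_2K_0(m_2b)[\ln(m_2b)+O(1)]$ to each integral in (21). The first-order Yukawa correction to the spin term is therefore multiplied by

$$
1-GMm_2\big[\ln(m_2b)+O(1)\big]. \tag{25}
$$

If $2m_0>m_2$, the same holds for the static correction $-4GMm_2K_1(m_2b)$. The logarithm matches the factor $r^{-GMm_2}$ of a massive field on a Schwarzschild background, which is a further check of the table. Logarithms of this kind appear in the static metric of [6].

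Third, if $2m_0<m_2$, the scalar threshold gives the leading deviation at large $b$:

$$
\alpha-\alpha_{\rm GR}\sim-\frac{G^2M^2\,K_1(2m_0b)}{3b^2\,(1-4m_0^2/m_2^2)}. \tag{26}
$$

This decays more slowly than the first-order correction, which involves only $m_2$.

### 4.4 Analytic nonlocal gravity

The nonlocal model of [5] has $\mathcal F_1=-\mathcal F_2/2$, $\mathcal F_3=0$ and $f_0=f_2=e^{-z/\mu_*^2}$. Its form factors are multiples of $\int_0^1e^{-\lambda z/\mu_*^2}d\lambda$. For negative arguments, they and their divided differences are bounded by a constant times $\max_af_2(z_a)$.

In (14) the vertex is divided by $f_2(z_1)f_2(z_2)f_2(z_3)$. What remains is Gaussian in at least two of the three momenta, up to rational factors. The integrals over $\vec k$ and $q$ therefore converge, and (15) gives the deflection for this model too. It includes the path correction $H$ and the spin term, in addition to the type of direct contribution considered in [9]. We have not reduced these integrals to closed form.

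## 5. Discussion and conclusions

We have extended the deflection formula of [5] to orders $G^2M^2$ and $G^2MJ$, for any orientation of the ray and three independent analytic form factors. Two simplifications of the linear theory fail at this order.

The Riemann form factor can no longer be absorbed. For $N\ge2$, changing $\mathcal F_3$ by a non-constant polynomial at fixed $f_0$ and $f_2$ changes the tail (24), although the propagator stays the same. When such a tail is present, it dominates the first-order Yukawa corrections at large $b$.

The scalar sector also affects the path of light, as [7] showed for $R+R^2$ gravity. Equation (19) extends this to any number of simple scalar poles, and (26) gives the effect in the presence of the spin-2 ghost. In the theories of Sections 4.1 and 4.3, the scalar sector still drops out of the spin term.

Equation (25) restricts the use of the linear formula. The first-order Yukawa correction is a good approximation only when $GMm_2$ is small, and a small $GM/b$ does not ensure this. For the Sun, the range $1/m_2$ must be much larger than $GM_\odot\simeq1.5$ km.

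Our results are the second-order coefficients of the expansion in $G$, and we make no claim about the convergence of that expansion. They assume a point-like lens, with emitter and observer at infinity. An extended body would bring in its size and internal stresses. The non-analytic form factors $\Box^{-1}$ and $\Box^{-2}$ considered in [5] are not covered.
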